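\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Deep pockets in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cleary and Taback proved that the Cayley graph of Thompson's group $F$
in the standard generators has no $k$-pockets for $k\geq 3$.  We show
that no bound of this kind survives a change of generators.  We
construct a generating set with two elements for which $F$ has
$k$-pockets for every $k$.  The depth of these pockets is linear in
their distance from the identity, which is the largest possible order
of growth.  We also show that every finite subset of $F$ lies in a
finite generating set with the same property.
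\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The word metric of Thompson's group $F$ is well understood for the
standard generators $x_0$ and $x_1$, through the length formula of
Fordham \cite{fordham}.  Cleary and Taback \cite{ct} used this formula
to describe the dead ends of the Cayley graph and to prove that they
are shallow.  An element $g$ defines a {\em $k$-pocket} if no element
within distance $k$ of $g$ is longer than $g$, and their theorem states
that there are no $k$-pockets for $k\geq 3$.  Belk and Brown \cite{bb}
gave a second proof, and Wladis \cite{wladis} extended the result to
the groups $F(n)$; see also \cite{gomez}.  Horak, Stein and Taback
\cite{hst} raised the problem of how such properties depend on the
generating set.  They showed that $\{x_0,\ldots,x_n\}$ has $k$-pockets
when $n\geq 2k+2$, but that for each fixed $n$ the depth of its pockets
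is bounded.  To our knowledge, the depth is bounded for every
generating set of $F$ for which it has been studied.  This suggests that $F$ might have no deep
pockets with respect to any finite generating set, as Bogopol'ski\u{\i}
\cite{bogo} proved for infinite hyperbolic groups.

In this paper we disprove that statement.  We find a single generating
set of $F$ with pockets of every depth.  It has two elements, the least
possible number, and its pockets are as deep as they can be up to a
constant factor.  Together with \cite{ct}, this shows that $F$ has both
generating pairs of bounded depth and generating pairs of unbounded
depth.  The first groups in which boundedness of depth depends on the
generating set were built for that purpose by Riley and Warshall
\cite{rw}.  We do not classify the generating sets of $F$ with deep
pockets, nor do we sharpen the bounds of \cite{hst} for
$\{x_0,\ldots,x_n\}$.  The paper is arranged as follows.

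\begin{itemize}
\item
In {\bf Section 2} we recall the action of $F$ on the real line and
collect some facts about breakpoints and pockets.

\item
In {\bf Section 3} we give a criterion for a generating set to have
deep pockets.  It rests on upper and lower estimates of word length
which agree up to an additive constant.

\item
In {\bf Section 4} we apply the criterion to show that every finite
subset of $F$ is contained in a finite generating set with pockets of
linear depth (theorem \ref{thm:enlarge}).

\item
In {\bf Section 5} we construct a generating set with two elements and
pockets of linear depth (theorem \ref{thm:two}).
\end{itemize}

\section{Thompson's group $F$}
\label{sec:F}

We regard $F$ as the group of increasing piecewise-linear
homeomorphisms of $\R$ which have finitely many breakpoints, all
dyadic, whose slopes are powers of $2$, and which are integer
translations near $-\infty$ and near $+\infty$; see \cite{bb}.  This
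action is conjugate to the usual one on $(0,1)$ by a map taking each
interval $[n,n+1]$ linearly onto a standard dyadic interval.  We let $F$
act on the right, so $tgh$ is the result of applying first $g$ and then
$h$ to the point $t$.  The {\em support} of $g$ is the open set of
points which it moves.

Define $\chi(g)=(\lambda(g),\rho(g))\in\Z^2$ by $tg=t+\lambda(g)$ near
$-\infty$ and $tg=t+\rho(g)$ near $+\infty$.  We use two standard facts,
found in Cannon, Floyd and Parry \cite[\S4]{cfp}.  First, $\chi$ is the
abelianization map, so the commutator subgroup $F'$ consists of the
elements with bounded support.  Second, the elements supported in an
interval with dyadic endpoints act transitively on increasing
$n$-tuples of dyadic points in its interior.

Given a finite generating set $S$, a {\em letter} is an element of
$S^{\pm1}$.  We write $\ell(w)$ for the number of letters in a word $w$,
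and $|g|$ for the word length of an element $g$.

\subsection{Subgroups supported in an interval}

Let $I=[a/2^n,(a+1)/2^n]$, with $a\in\Z$ and $n\geq0$, be a standard
dyadic interval.  The elements supported in $I$ form a copy $F_I$ of $F$,
and $F_I'$ consists of those which are trivial near the endpoints of
$I$.  Let $h_1,h_2\in F_I$ be the copies of $x_0,x_1$, and let $\|y\|$ be
the length of $y\in F_I$ in these generators.

\begin{lemma}[see \cite{ctqi}]
\label{lemma:undistorted}
Given $I$ and $S$, there is a constant $D$ with $\|y\|\leq D|y|$ for
all $y\in F_I$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{ct}, an element whose reduced tree pair diagram
has $n$ carets in each tree has length between $n-2$ and $4n-4$ in
$x_0,x_1$.  The reduced diagram of $y\neq1$ in $F$ is obtained by
attaching its reduced diagram in $F_I$ to one leaf of a pair of
identical trees.  So $\|y\|\leq4(|y|_{\{x_0,x_1\}}+2)$.  The lemma
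follows, as any two word metrics on $F$ are bi-Lipschitz equivalent.
\end{proof}

\subsection{Jumps and trajectories}

The {\em jump} of $g$ at $t$ is the integer
$J_g(t)=\log_2 g'(t^+)-\log_2g'(t^-)$.  The chain rule gives the
familiar identity
$$
J_{gh}(t)=J_g(t)+J_h(tg).
$$
The {\em trajectory} of $t$ under a word $s_1\cdots s_n$ is the sequence
of points $t_i=ts_1\cdots s_i$, with $t_0=t$.  Its $i$th {\em step} is the
pair $(t_{i-1},s_i)$, and the jump of this step is $J_{s_i}(t_{i-1})$.
Thus the jump of the word at $t$ is the sum of the jumps of the steps.
Reversing a step changes the sign of its jump.

\begin{lemma}
\label{lemma:spike}
Let $\theta$ be dyadic, $\eta>0$, and $K$ a positive integer.  There is
an element of $F$ supported in $[\theta,\theta+\eta]$ whose jump at
$\theta$ is $K$ and whose other jumps have absolute value at most $1$.
\end{lemma}

\begin{proof}
Starting at $\theta$, use the slopes $2^K,2^{K-1},\ldots,2,1$ on
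consecutive intervals of the same very small dyadic length.  Then use
the slope $1/2$ until the graph meets the diagonal.
\end{proof}

\subsection{Pockets}

An element $g$ defines a $k$-pocket if $|gx|\leq|g|$ whenever
$|x|\leq k$.  This forces $k\leq2|g|$, because every element of length
$|g|+1$ is within distance $2|g|+1$ of $g$.  We say that $S$ has
{\em pockets of linear depth} if there is $\delta>0$ such that, for all
large $n$, some element of length at most $n$ defines a
$\lfloor\delta n\rfloor$-pocket.

The following observation of Warshall allows us to ignore additive
constants.

\begin{lemma}[Warshall \cite{warshall}, Proposition 6]
\label{lemma:fuzz}
Let $B$ and $r$ be nonnegative integers.  If $|gx|\leq|g|+B$ whenever
$|x|\leq(B+1)r$, then some element of length at most $|g|+B$ defines an
$r$-pocket.
\end{lemma}

\begin{proof}
The integers $a_j=\max\{|gx|:|x|\leq jr\}$, for $0\leq j\leq B+1$, are
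nondecreasing and lie between $|g|$ and $|g|+B$.  So $a_j=a_{j+1}$ for
some $j$, and an element $gx$ realizing $a_j$ defines an $r$-pocket.
\end{proof}

\section{A criterion for deep pockets}
\label{sec:criterion}

In this section $S$ is a finite generating set containing elements
$\alpha$ and $\beta$ with
$$
\chi(\alpha)=(m,m),\qquad \chi(\beta)=(m,2m)
$$
for some positive integer $m$.  We call $\alpha,\beta$ the
{\em positive} letters and $\alpha^{-1},\beta^{-1}$ the {\em negative}
letters.  A word is positive or negative if all of its letters are.  Our
lower bounds use the four homomorphisms in the following table.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\xi_1=(2\lambda-\rho)/m$ & $\xi_2=(\lambda-\rho)/m$
 & $\xi_3=\lambda/m$ & $\xi_4=-\lambda/m$ \\ \hline
$\alpha$ & $1$ & $0$ & $1$ & $-1$ \\ \hline
$\beta$ & $0$ & $-1$ & $1$ & $-1$ \\ \hline
\end{tabular}
\end{center}

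\noindent
For $\xi\in\{\xi_1,\ldots,\xi_4\}$, the {\em defect} of a word is
$d_\xi(w)=\ell(w)-\xi(w)$.  It is the sum of the defects of the letters.
Each of $\alpha^{\pm1},\beta^{\pm1}$ has defect $0$, $1$ or $2$, and for a
given $\xi$, those of defect $0$ all have the same sign.

\begin{proposition}
\label{prop:criterion}
Suppose that $\alpha$ and $\beta$ each have a fixed point.  Suppose also
that there are a standard dyadic interval $I$, a point $\theta\notin I$,
an element $z\in F'$ fixing $\theta$, and positive integers
$L,\kappa,B$ such that
\begin{enumerate}
\item $J_z(\theta)=\kappa L$;
\item $|z^Ny|\leq LN$ whenever $y\in F_I'$ and $\|y\|\leq N$;
\item $J_w(t)\leq\kappa\,d_\xi(w)+B$ for all words $w$, all $t\in\R$ and
all $\xi\in\{\xi_1,\ldots,\xi_4\}$.
\end{enumerate}
Then $S$ has pockets of linear depth.
\end{proposition}

Conditions (1) and (3) say that spelling $z^N$ takes about $LN$ letters,
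and that these cannot also be used to make progress in the
abelianization.  Condition (2) says that they can be used to spell an
element of $F_I'$ at no extra cost.  We combine this with the mechanism
behind the dead ends which Cleary and Taback \cite{ctlamp} found in
lamplighter groups: a word must make one excursion to the left and one
to the right, and may do so in either order.  Generators which do
additional work for free also appear in Cleary and Riley \cite{cr} and
in \cite{rw}.

For the rest of this section we assume the hypotheses of the
proposition.  We let $k$ be a large integer.  All constants, including
those implied by the notation $O(\cdot)$, are independent of $k$.

\subsection{Two families of words}

Choose a positive integer $C$ such that every letter is a translation on
$(-\infty,-C]$ and on $[C,\infty)$.  Let $p$ and $q$ be fixed points of
$\alpha$ and $\beta$ respectively; both lie in $(-C,C)$.  Choose
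$f_0,f_1,f_2\in F'$ such that
\begin{itemize}
\item $I_0=[-C,C]f_0^{-1}$ lies in the interior of $I$;
\item $f_1$ is trivial on $[C,\infty)$, and $pf_1<-C$;
\item $f_2$ is trivial on $(-\infty,-C]$, and $qf_2>C$.
\end{itemize}
Then $\alpha^{4k}f_1$ maps $(-\infty,-C]$ into $(-\infty,-C)$, and
$\beta^{-2k}f_2$ maps $[C,\infty)$ into $(C,\infty)$.  For integers $i,j$
with $|i|,|j|\leq k$, put
\begin{align*}
U_{i,j}&=f_0\,\alpha^{4k}f_1\,\beta^{-4k}f_2\,\alpha^{k+i}\beta^{k+j},\\
V_{i,j}&=f_0\,\beta^{-2k}f_2\,\alpha^{6k}f_1\,\alpha^{-(k-i)}\beta^{-(k-j)}.
\end{align*}
Both have image $(2km,-km)+i\chi(\alpha)+j\chi(\beta)$ under $\chi$, and
\begin{equation}
\label{eqn:lengths}
|U_{i,j}|\leq10k+(i+j)+O(1),\qquad |V_{i,j}|\leq10k-(i+j)+O(1).
\end{equation}

\begin{lemma}
\label{lemma:agree}
If $W$ is $U_{i,j}$ or $V_{i,j}$, then
$$
tW=\begin{cases}
tf_0\alpha^{4k}f_1+\lambda(W)-4km & \text{if } tf_0\leq-C,\\
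tf_0\beta^{-2k}f_2+\rho(W)+4km & \text{if } tf_0\geq C.
\end{cases}
$$
\end{lemma}

\begin{proof}
Suppose that $tf_0\leq-C$.  In $U_{i,j}$, the prefix
$f_0\alpha^{4k}f_1$ takes $t$ into $(-\infty,-C)$.  The point is then
lowered by $4km$ and raised by at most $4km$, so it stays in this ray,
where all the remaining factors are translations.  In $V_{i,j}$, the
subword $\beta^{-2k}f_2\alpha^{2k}$ is trivial on $(-\infty,-C]$.  It is
followed by $\alpha^{4k}f_1$, and then by negative letters, which act as
translations.

Suppose that $tf_0\geq C$.  In $U_{i,j}$, the subword
$\alpha^{4k}f_1\beta^{-2k}$ is trivial on $[C,\infty)$.  It is followed by
$\beta^{-2k}f_2$, and then by positive letters, which act as
translations.  In $V_{i,j}$, the prefix $f_0\beta^{-2k}f_2$ takes $t$ into
$(C,\infty)$.  The point is then raised by $6km$ and lowered by at most
$6km$, so again the remaining factors act as translations.

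In each case, the amount of translation is found by letting $t$ tend to
$\pm\infty$.
\end{proof}

\subsection{Estimating word length}

Let $u=U_{0,0}$.

\begin{lemma}
\label{lemma:upper}
There are a constant $\delta>0$ and a positive integer $N=O(k)$ such that
$|z^Nux|\leq LN+10k+O(1)$ whenever $|x|\leq\delta k$.
\end{lemma}

\begin{proof}
The vectors $\chi(\alpha),\chi(\beta)$ span a subgroup of finite index in
$\Z^2$.  After multiplying $x$ on the right by an element of bounded
length, we may therefore assume that
$\chi(x)=i\chi(\alpha)+j\chi(\beta)$ with $i,j\in\Z$, and that
$|x|\leq2\delta k$.  If $\delta$ is small enough, then $|i|,|j|\leq k$, and
$x$ is a translation on $(-\infty,-C-2km]$ and on $[C+2km,\infty)$.  By
\eqref{eqn:lengths}, one of $U_{i,j}$ and $V_{i,j}$, which we call $W$,
has length at most $10k+O(1)$.

By lemma \ref{lemma:agree}, $u$ maps the two components of
$\R\setminus I_0$ into the two rays on which $x$ is a translation.  Since
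$\chi(ux)=\chi(W)$, the same lemma shows that $ux$ and $W$ agree outside
$I_0$.  Hence $y=uxW^{-1}$ belongs to $F_I'$.  We have $|y|=O(k)$, so
lemma \ref{lemma:undistorted} gives $\|y\|\leq N$ for some $N=O(k)$ which
does not depend on $x$.  Now $z^Nux=(z^Ny)W$, and condition (2) completes
the proof.
\end{proof}

\begin{lemma}
\label{lemma:lower}
The element $g=z^Nu$ satisfies $|g|\geq LN+10k-O(1)$.
\end{lemma}

\begin{proof}
We first compute $J_g(\theta)$.  Since $\theta\notin I$, lemma
\ref{lemma:agree} shows that near $\theta$ the map $u$ is either
$f_0\alpha^{4k}f_1$ or $f_0\beta^{-2k}f_2$, followed by a translation.  The
point $\theta f_0$ is fixed by neither $\alpha$ nor $\beta$, so its orbit
under either of them meets each breakpoint at most once.  Thus
$J_u(\theta)=O(1)$, and condition (1) gives
$J_g(\theta)=\kappa LN+O(1)$.

Let $w$ be any word representing $g$.  As $k$ is large, $z$ and $f_0$ fix
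the point $t=-4km$, and $t\leq-C$.  By lemma \ref{lemma:agree},
$tg<t+\lambda(g)$.  So the trajectory of $t$ under $w$ must leave
$(-\infty,-C]$.  Stopping when it first does so, we obtain a prefix $w'$
of $w$ with
$$
\lambda(w')>4km-C.
$$
Similarly, $t=4km$ satisfies $tg>t+\rho(g)$, and we obtain a prefix $w''$
with
$$
\rho(w'')<-4km+C.
$$

Write $w=w_1w_2w_3$, where $w_1$ and $w_1w_2$ are these two prefixes in
order of length, and recall that $\lambda(g)=2km$.  If $w_1=w'$, then
$$
\xi_1(w_1)+\xi_2(w_2)+\xi_3(w_3)
=\frac{\lambda(w')-\rho(w'')+\lambda(g)}{m}\geq10k-O(1).
$$
If $w_1=w''$, then
$$
\xi_2(w_1)+\xi_3(w_2)+\xi_4(w_3)
=\frac{2\lambda(w')-\rho(w'')-\lambda(g)}{m}\geq10k-O(1).
$$
In either case, apply condition (3) to $w_1$, $w_2$ and $w_3$ along the
trajectory of $\theta$, using the three homomorphisms displayed.  Adding
the results gives $J_g(\theta)\leq\kappa(\ell(w)-10k)+O(1)$, and so
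$\ell(w)\geq LN+10k-O(1)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:criterion}]
By lemmas \ref{lemma:upper} and \ref{lemma:lower}, we have $|g|=O(k)$,
and $|gx|\leq|g|+O(1)$ whenever $|x|\leq\delta k$.  Lemma
\ref{lemma:fuzz} then gives an element of length $O(k)$ which defines a
$\lfloor\delta'k\rfloor$-pocket, for a constant $\delta'>0$.  This holds
for every large $k$.
\end{proof}

\section{Enlarging a generating set}
\label{sec:enlarge}

The criterion is easiest to apply when we are free to make $z$ a
generator.

\begin{theorem}
\label{thm:enlarge}
Every finite subset of $F$ is contained in a finite generating set with
pockets of linear depth.
\end{theorem}

We need a pair $\alpha,\beta$ whose positive words cannot accumulate
large jumps.  Call the pair {\em tame} if the following holds for each
$s\in\{\alpha,\beta\}$.  The set $R_s=\{t:ts\leq t\}$ is a compact
interval; its endpoints are the only fixed points of $s$ and are not
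breakpoints of $s$; and the other member of the pair maps $R_s$ entirely
to the right of $R_s$.

\begin{lemma}
\label{lemma:tame}
Let $\alpha,\beta$ be a tame pair, and consider a trajectory under a
positive or negative word.  If the trajectory is closed, then all of its
steps have jump $0$.  In any case, no step with nonzero jump occurs in
it twice.
\end{lemma}

\begin{proof}
By reversing the trajectory, we may assume that the word is positive.
Let $t$ be the largest point of a nonempty closed trajectory, and let $s$
be a letter applied at $t$.  Then $t\in R_s$.  Now $s$ preserves $R_s$, and
the other letter takes every point of $R_s$ beyond $t$.  Reading the
trajectory cyclically from $t$, we see that it uses only $s$.  So $t$ is a
periodic point of $s$, hence a fixed point, hence not a breakpoint.  This
proves the first claim.  The second follows, since a repeated step
begins a closed subtrajectory.
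\end{proof}

Here is an example, with constants chosen for use in \S\ref{sec:two}.
Put $A=2000$, $M=2048$ and $\eps=1/M$.  Define $\alpha_0$ and $\beta_0$ by
the following tables.  The displacement is linear between consecutive
listed points, and is constant on the two remaining rays.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$t$ & $A$ & $A+\frac52$ & $A+\frac{15}4$ \\ \hline
$t\alpha_0-t$ & $1$ & $-\frac14$ & $1$ \\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$t$ & $-A-\eps$ & $-A$ & $A+6-2\eps$ & $A+\frac{17}2$ & $A+\frac{43}4$
\\ \hline
$t\beta_0-t$ & $1$ & $1+\eps$ & $1+\eps$ & $-\frac14$ & $2$ \\ \hline
\end{tabular}
\end{center}

\noindent
All slopes of these maps are $\frac12$, $1$ or $2$, so they lie in $F$,
with $\chi(\alpha_0)=(1,1)$ and $\chi(\beta_0)=(1,2)$.  The intervals
$R_{\alpha_0}=[A+2,A+\frac{11}4]$ and $R_{\beta_0}=[A+8,A+\frac{35}4]$ have
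length $\frac34$, and each is moved at least $1$ to the right by the other
map.  So the pair is tame.

\begin{proof}[Proof of theorem \ref{thm:enlarge}]
Let $T$ be the given set; we may assume that it contains $x_0$ and $x_1$.
Choose a power $m$ of $2$ so large that $|\xi_i(s)|\leq\frac12$ for all
$s\in T$ and all $i$.  Let $\alpha,\beta$ be the conjugates of
$\alpha_0,\beta_0$ by the scaling $t\mapsto mt$.  They form a tame pair in
$F$ with $\chi(\alpha)=(m,m)$ and $\chi(\beta)=(m,2m)$.

Let $I=[0,1]$ and $\theta=2$.  Let $z$ be an element supported in $[2,3]$
as in lemma \ref{lemma:spike}, with $K$ to be chosen below.  Put
$$
Y=\{z,\ zh_1^{\pm1},\ zh_2^{\pm1}\},\qquad S=T\cup\{\alpha,\beta\}\cup Y.
$$
Since $z$ commutes with $F_I$, conditions (1) and (2) of proposition
\ref{prop:criterion} hold with $L=1$ and $\kappa=K$.

To verify (3), fix $\xi$.  The letters of defect $0$ are all positive or
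all negative, and every other letter has defect at least $\frac12$.  Call
a step {\em special} if it applies a letter of $Y^{\pm1}$ at $\theta$.  Such
a step fixes $\theta$, and has defect $1$ and jump $\pm K$.  The jumps of
all other steps are bounded in absolute value by a constant $D$ which is
independent of $K$.  By lemma \ref{lemma:tame}, there is also a constant
$C_0$, independent of $K$, bounding all jumps of all positive and
negative words.  Choose an integer $K\geq2D+4C_0$.

Cut a trajectory at its special steps.  If one of the remaining pieces,
labelled by a word $v$, contains $\nu$ letters of positive defect, then
its total jump is at most $\nu D+(\nu+1)C_0$.  This is at most
$Kd_\xi(v)$ if $\nu\geq1$, and is $C_0$ if $\nu=0$.  A piece lying between
two special steps is closed, so if it has $\nu=0$ then its total jump is
$0$, by lemma \ref{lemma:tame}.  Adding over all pieces and special steps
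gives (3), with $B=2C_0$ accounting for the first and last pieces.
\end{proof}

\section{Deep pockets with two generators}
\label{sec:two}

We now prove the main result.

\begin{theorem}
\label{thm:two}
Thompson's group $F$ has a generating set $\{\alpha,\beta\}$ with pockets
of linear depth.  In particular, the Cayley graph of $F$ with respect to
$\{\alpha,\beta\}$ has $k$-pockets for every $k$.
\end{theorem}

We replace the five generators in $Y$ by five words of equal length in
$\alpha$ and $\beta$.  To do so, we alter $\beta_0$ on a few small
intervals, spaced so that commutators isolate the alterations.  This
device goes back to the embedding theorems of B.~H.~Neumann and
H.~Neumann \cite{nn}.  The main point is to show that the resulting words
admit no shortcuts, which is the content of lemma \ref{lemma:jumps}.

\subsection{The generators}

Keep $A$, $M$, $\eps$, $\alpha_0$ and $\beta_0$ from \S\ref{sec:enlarge}, and put
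$$
Q=20,\qquad P=4Q+1=81,\qquad G=2M+1.
$$
The {\em cell} $\Delta_n$ is the interval $[n\eps,(n+1)\eps]$, and
$\Delta_n^-$ and $\Delta_n^+$ are its left and right halves.  We identify
all cells with $\Delta_0$ by translation.  Let $I=\Delta_0^+$, with $h_1,h_2$
the generators of $F_I$.

Choose $e\in F$ supported in $\Delta_0^-$ and moving every interior point of
$\Delta_0^-$ to the right.  It has infinitely many orbits of dyadic points
there, so we may choose a dyadic point $\theta$ in the interior of
$\Delta_0^-$ whose orbit contains no breakpoint of $e$.  Write
$\theta_r=\theta e^r$ for $r\in\Z$.  Let $e'$ be an element given by lemma
\ref{lemma:spike}, with jump $K$ at $\theta$, and supported in a closed
subinterval of $[\theta_0,\theta_1)$.  The integer $K$ will be chosen in
\S\ref{sec:jumps}.  Both $e$ and $e'e$ send $\theta_r$ to $\theta_{r+1}$, and
their jumps at these points vanish, except that $J_{e'e}(\theta_0)=K$.

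Let $b\in F$ act on each cell $\Delta_n$ as $b_n$, where
$$
b_0=e,\qquad b_{QG}=h_1,\qquad b_{3QG+M}=h_2^{-1},\qquad b_{4QG+M}=e'e,
$$
and $b_n=1$ for all other $n$.  Thus $b$ preserves every half-cell and is
supported in $[0,163]$.  Define
$$
\alpha=\alpha_0,\qquad\beta=b\beta_0,\qquad\gamma=\alpha\beta.
$$
Then $\chi(\alpha)=(1,1)$ and $\chi(\beta)=(1,2)$, and the pair is still
tame.  The following facts are read off from the tables in
\S\ref{sec:enlarge}.

\begin{itemize}
\item[(a)] No letter moves a point by more than $2$.  On $(-\infty,A]$,
positive letters move points to the right and negative letters move them
to the left.

\item[(b)] The element $\gamma$ moves every point to the right, by at least
$\frac34$ and at most $3$.

\item[(c)] If $\Delta_n\subset[-A,A]$, then $\alpha$ translates $\Delta_n$ to
$\Delta_{n+M}$, while $\beta$ acts by $b_n$ and then translates it to
$\Delta_{n+M+1}$.
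\end{itemize}

\subsection{Construction of short words}

Let $c=\beta\alpha\beta^{-1}\alpha^{-1}$, so that $\beta\alpha=c\gamma$.  Put
$c_p=\gamma^pc\gamma^{-p}$ and $z=(c_0c_{4Q})^{-1}$.  Note that $z\in F'$.

\begin{lemma}
\label{lemma:supports}
The supports of $c_0$, $c_Q$, $c_{3Q}$ and $c_{4Q}$ are pairwise disjoint,
except that those of $c_Q$ and $c_{3Q}$ may meet in $I$, and those of $c_0$
and $c_{4Q}$ may meet in $\Delta_0^-$.  On $I$, the elements $c_Q$ and
$c_{3Q}$ act as $h_1$ and $h_2$.  On $\Delta_0^-$, the element $z$ acts as
$e'$.
\end{lemma}

\begin{proof}
The element $c$ is trivial on $(-\infty,-A-2]$ and on $[A+11,\infty)$.  By
(c), it acts on each cell $\Delta_n\subset[-A,A-2]$ as $b_nb_{n+M}^{-1}$.  So
its support lies in the union of $E_-=[-A-2,-A]$, $E_+=[A-2,A+11]$ and the
eight half-cells
\begin{align*}
\Delta_n^+ &\quad\text{for } n=QG,\ \ 3QG,\ \ QG-M,\ \ 3QG+M,\\
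\Delta_n^- &\quad\text{for } n=0,\ \ 4QG,\ \ -M,\ \ 4QG+M.
\end{align*}
The support of $c_{jQ}$ is the image of that of $c$ under $\gamma^{-jQ}$.

Let $0\leq j\leq4$.  The intervals $E_\pm$ have length at most $13$, and by
(b), $\gamma^Q$ moves every point by at least $15$.  So the images of $E_-$
for different $j$ are disjoint, as are those of $E_+$.  They lie in
$(-\infty,-A]$ and $[A-242,\infty)$ respectively.  The images of the eight
half-cells lie in $[-163,163]$, and are found by subtracting $jQG$ from the
index.  Since $0$, $M$ and $-M$ are distinct modulo $G$, two of these images
with $j\neq j'$ coincide only if $|j-j'|=2$, for right halves, or
$|j-j'|=4$, for left halves.  When $j,j'\in\{0,1,3,4\}$, the first case
occurs only for $\{j,j'\}=\{1,3\}$, with common half-cell $\Delta_0^+$.  The
second occurs only for $\{0,4\}$, with common half-cell $\Delta_0^-$.

The map $\gamma^p$, for $0\leq p\leq4Q$, takes $\Delta_0$ to $\Delta_{pG}$, applying
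$b_{iG+M}$ for $0\leq i<p$ on the way.  So it is a translation on $I$ for
$p\leq3Q$, and on $\Delta_0^-$ for $p\leq4Q$.  Therefore $c_Q$ and $c_{3Q}$ act
on $I$ as $h_1$ and $h_2$, while $c_0$ and $c_{4Q}$ act on $\Delta_0^-$ as $e$
and $(e'e)^{-1}$.  Hence $z$ acts there as $e'$.
\end{proof}

In particular, $z$ fixes $\theta$ with $J_z(\theta)=K$, and both $c_Q$ and
$c_{3Q}$ commute with $c_0$ and $c_{4Q}$.

\begin{lemma}
\label{lemma:short}
If $y\in F_I'$ and $\|y\|\leq N$, then $z^Ny$ is represented by a word of
length $4PN$ in $\alpha^{\pm1},\beta^{\pm1}$.
\end{lemma}

\begin{proof}
A word for $y$ in $h_1,h_2$ has exponent sum zero in each generator.
Substitute $c_Q$ for $h_1$ and $c_{3Q}$ for $h_2$.  By lemma
\ref{lemma:supports}, the result acts as $y$ on $I$.  It is trivial outside
$I$, where $c_Q$ and $c_{3Q}$ commute.  Thus $z^Ny$ is a product of $N$
elements of $\{z,\ c_Q^{\pm1}z,\ c_{3Q}^{\pm1}z\}$.

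For $E\subset\{0,\ldots,P-1\}$, let $w_E$ be the word made of $P$ blocks,
numbered from $0$, in which block $p$ is $\beta\alpha$ if $p\in E$ and
$\alpha\beta$ otherwise.  It has length $2P$.  Since $\beta\alpha=c\gamma$, it
represents $(\prod_{p\in E}c_p)\gamma^P$, with the product taken in
increasing order.  For $p\in\{Q,3Q\}$ we therefore have
$$
z=w_\emptyset w_{\{0,4Q\}}^{-1},\qquad
c_pz=w_{\{p\}}w_{\{0,4Q\}}^{-1},\qquad
c_p^{-1}z=w_\emptyset w_{\{0,p,4Q\}}^{-1},
$$
and each of these words has length $4P$.
\end{proof}

\begin{lemma}
\label{lemma:generate}
The elements $\alpha$ and $\beta$ generate $F$.
\end{lemma}

\begin{proof}
Let $H=\langle\alpha,\beta\rangle$.  By lemma \ref{lemma:short}, $H$ contains
$F_I'$.  We claim that any compact interval can be moved into the interior
of $I$ by an element of $H$.  By (b), a power of $\gamma^{-1}$ moves it into
$(-\infty,A+2)$.  The orbits of $\alpha$ in this ray increase to $A+2$, so a
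power of $\alpha$ then moves it into $(A+2-\eps/2,A+2)$, the interior of a
right half-cell.  Next, $\beta^{-4}$ takes it into the interior of a right
half-cell in $[0,A]$.  By (c), $\alpha\beta^{-1}$ maps each such half-cell
$\Delta_n^+$ onto $\Delta_{n-1}^+$, and the claim follows.

Every element of $F'$ is therefore conjugate by an element of $H$ into
$F_I'$, so $F'\subset H$.  Finally, $\chi(\alpha)$ and $\chi(\beta)$ generate
$\Z^2$.
\end{proof}

\subsection{Counting jumps}
\label{sec:jumps}

It remains to verify condition (3).  Write $\langle n,r\rangle$ for the
point $\theta_r+n\eps$ of $\Delta_n^-$, and call these points {\em marked}.  By
(c), on marked points in $[-A,A]$ we have
$$
\langle n,r\rangle\alpha=\langle n+M,r\rangle,\qquad
\langle n,r\rangle\beta=
\begin{cases}
\langle n+M+1,r+1\rangle & \text{if } n\in\{0,\,4QG+M\},\\
\langle n+M+1,r\rangle & \text{otherwise.}
\end{cases}
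$$
All of these steps have jump $0$, except for the step
$$
\langle4QG+M,0\rangle\ \stackrel{\beta}{\longrightarrow}\ \langle PG,1\rangle,
$$
which has jump $K$.  We call this the {\em forward} step, and its reverse
the {\em backward} step.  These two steps are {\em special}.  Their
endpoints lie in $[0,163]$.

For a word $v$, let $\mu(v)$ be the smaller of its number of positive
letters and its number of negative letters.  For each $\xi$, all the
letters of one sign have defect at least $1$.  Thus
$d_\xi(v)\geq\mu(v)$.

\begin{lemma}
\label{lemma:noise}
There is a positive integer $C_0$, independent of $K$, such that
$|J_v(t)|\leq C_0(2\mu(v)+1)$ whenever the trajectory of $t$ under $v$ has
no special step.
\end{lemma}

\begin{proof}
The word $v$ is a product of at most $2\mu(v)+1$ positive or negative
words, so it is enough to bound the jump of a positive word.  Let
$\Delta=\Delta_{4QG+M}$.  Outside $\Delta$, the breakpoints and jumps of $\alpha$
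and $\beta$ do not depend on $K$, and by lemma \ref{lemma:tame} each of these
finitely many jumps is counted at most once.  At most one step starts in
$\Delta$, since both positive letters map any point in or to the right of
$\Delta$ to the right of $\Delta$.  This step is not special, so its jump has
absolute value at most $1+\max|J_e|$.
\end{proof}

We now fix
$$
\kappa=6C_0,\qquad K=4P\kappa.
$$

\begin{lemma}
\label{lemma:between}
Suppose that a trajectory has two consecutive special steps, and that the
word $v$ read strictly between them has $\mu(v)<8P$.  Then all steps
strictly between them have jump $0$.  If both special steps are forward,
then $d_\xi(v\beta)\geq4P$ for each $\xi$.
\end{lemma}

\begin{proof}
The part of the trajectory labelled by $v$ begins and ends in $[0,163]$.
Suppose that it leaves $[-A+2,A-2]$.  Then it crosses one of the intervals
$[163,A-2]$ and $[-A+2,0]$ in both directions.  By (a), this requires at
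least $(A-167)/2>8P$ letters of each sign, a contradiction.  So it stays in
$[-A+2,A-2]$ and visits only marked points, which proves the first claim.

Now suppose that both special steps are forward.  Then $v$ leads from
$\langle PG,1\rangle$ to $\langle4QG+M,0\rangle$, and $v\beta$ labels a closed
trajectory at $\langle PG,1\rangle$.  Each letter changes the cell index by
$M$ or $M+1$, in the direction of its sign.  The word $v$ has at most $8P-1$
letters of one sign, and changes the index by $M+1$ in all.  So it has at
most $8P(M+1)/M\leq16P$ letters of the other sign, and
$\ell(v\beta)\leq24P<2M+1$.  The exponent sums $i,j$ of $\alpha,\beta$ in $v\beta$
satisfy $iM+j(M+1)=0$, and every nonzero solution of this equation has
$|i|+|j|\geq2M+1$.  Hence $i=j=0$, and $d_\xi(v\beta)=\ell(v\beta)$.

At some step of $v$, the second coordinate drops from $1$ to $0$.  That step
ends at $\langle4QG+M,0\rangle$ or at $\langle0,0\rangle$.  In the first case it
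would be the backward step, which does not occur in $v$.  So the closed
trajectory travels from $\Delta_{PG}$ to $\Delta_0$ and back.  Each of these two
journeys takes at least
$$
\frac{PG}{M+1}=2P-\frac{P}{M+1}>2P-1
$$
steps.  Therefore $\ell(v\beta)\geq4P$.
\end{proof}

\begin{lemma}
\label{lemma:jumps}
For all words $w$, all $t\in\R$ and all $\xi\in\{\xi_1,\ldots,\xi_4\}$,
$$
J_w(t)\leq\kappa\,d_\xi(w)+K+2C_0.
$$
\end{lemma}

\begin{proof}
Write $w=v_0s_1v_1\cdots s_nv_n$, where $s_1,\ldots,s_n$ are the letters at
which the trajectory of $t$ takes a special step.  Let $J_i$ be the total
jump along $v_i$.  For $1\leq i<n$, let $\sigma_i=1$ if the steps $s_i$ and
$s_{i+1}$ are both forward, and $\sigma_i=0$ otherwise.  The number of forward
steps exceeds the number of backward steps by at most $1+\sum\sigma_i$.  So
for $n\geq1$,
\begin{equation}
\label{eqn:sum}
J_w(t)\leq K+J_0+J_n+\sum_{i=1}^{n-1}(K\sigma_i+J_i).
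\end{equation}
By lemma \ref{lemma:noise}, $J_i\leq\kappa\,d_\xi(v_i)+C_0$ for $i=0$ and for
$i=n$.  This also settles the case $n=0$.

We claim that $K\sigma_i+J_i\leq\kappa\,d_\xi(v_is_{i+1})$ for $1\leq i<n$.  If
$\mu(v_i)<8P$, this is lemma \ref{lemma:between}, since $K=4P\kappa$.  If
$\mu(v_i)\geq8P$, then $K\leq\frac12\kappa\mu(v_i)$, and lemma
\ref{lemma:noise} gives $J_i\leq3C_0\mu(v_i)=\frac12\kappa\mu(v_i)$.  The
claim follows because $\mu(v_i)\leq d_\xi(v_is_{i+1})$.

Defects are additive and nonnegative, so substituting these estimates in
\eqref{eqn:sum} proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:two}]
By lemma \ref{lemma:generate}, $S=\{\alpha,\beta\}$ generates $F$.  We apply
proposition \ref{prop:criterion} with $m=1$ and $L=4P$.  Both generators have
fixed points, and $z\in F'$ fixes the point $\theta\notin I$.  Condition (1)
holds because $J_z(\theta)=K=4P\kappa$, by lemma \ref{lemma:supports}.
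Condition (2) is lemma \ref{lemma:short}, and condition (3) is lemma
\ref{lemma:jumps}.  Hence $S$ has pockets of linear depth.
\end{proof}

\end{document}
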